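\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\nor}{\triangleleft}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[Hall invariants and hyperplanes in homology]%
{Metabelian Hall invariants\\ and hyperplanes in homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20J05, 57M05; Secondary 20E07}
\keywords{Hall invariant, metabelian group, Alexander matrix,
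characteristic variety, torsion point}

\begin{abstract}
Matei and Suciu expressed the number of quotients of a
finitely-presented group $G$ isomorphic to the metabelian group
$\Z_q^s\rtimes\Z_p$ through the $p$-torsion points on the
characteristic varieties of $G$ over $\F_{q^s}$. We give a short proof
of their formula, for all finitely-generated groups. The quotients
correspond to hyperplanes in certain summands of the mod~$q$ homology
of the index~$p$ normal subgroups, so there are no homomorphisms to
lift and no automorphisms to count. We also show that the version of
the formula written with Betti numbers is in general only an
inequality, and we determine exactly when equality holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Hall invariants}
Let $G$ be a finitely-generated group, and $\G$ a finite group. The
invariant $\delta_\G(G)$ of P.~Hall~\cite{Ha} is the number of orbits
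of $\Aut\G$ on the epimorphisms from $G$ to $\G$. Two epimorphisms lie
in the same orbit precisely when their kernels agree, so
\begin{equation}
\label{eq:hall}
\delta_\G(G)=\#\{N\nor G \mid G/N\cong\G\}.
\end{equation}

Throughout, $p$ and $q$ are distinct primes, $s$ is the multiplicative
order of $q$ modulo $p$, and $\K=\F_{q^s}$. Our target group is
$M=M_{p,q^s}=\Z_q^s\rtimes_\sigma\Z_p$, with $\sigma$ an automorphism
of order $p$. This family includes the dihedral groups of order $2q$
and the alternating group $A_4$.

\subsection{Torsion points on characteristic varieties}
Write $\Tors_{p,d}(G,\K)$ for the set of characters $G\to\K^*$ of order
$p$ lying on the $d$-th characteristic variety of $G$. The main result
of Matei and Suciu~\cite{MS1}, which extends work of Fox~\cite{Fx2} on
link groups, states that for finitely-presented $G$:
\begin{equation}
\label{eq:main}
\delta_M(G)=\frac{1}{s(q^s-1)}\sum_{d\ge1}
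\abs{\Tors_{p,d}(G,\K)\setminus\Tors_{p,d+1}(G,\K)}\,(q^{sd}-1).
\end{equation}
This is the combination of Theorems~6.5 and~7.7 of that paper. (We use
the numbering of its arXiv version.)

The proof in \cite{MS1} counts epimorphisms, in three steps. The lifts
to $M$ of a map $G\to\Z_p$ are parametrized by the solutions of a
linear system; the lifts that are not onto are discarded; and the total
is divided by $\abs{\Aut M}$, which is found by solving a conjugacy
problem for matrices. The later treatment in \cite[\S\S3--4]{MS2}
covers all finite solvable targets. It has the same three steps, and
obtains the order of the automorphism group from a second application
of the counting formula, which rests on a theorem of
Gasch\"utz~\cite{Ga} about complements.

\subsection{Hyperplanes in homology}
We prove \eqref{eq:main} without any of these steps, by counting the
subgroups $N$ in \eqref{eq:hall} directly. Let $K\nor G$ have index $p$.
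The ring $\F_q[G/K]$ is a product of fields, so in
Section~\ref{sec:homology} we find:
\begin{equation}
\label{eq:introsplit}
H_1(K,\F_q)\cong H_1(G,\F_q)\oplus E_1^{d_1}\oplus\dots\oplus E_h^{d_h}.
\end{equation}
Here each $E_i$ is a field with $q^s$ elements, and $d_i$ is the common
depth of $s$ of the characters with kernel $K$. In
Section~\ref{sec:count}, we see that the subgroups $N\le K$ with
$G/N\cong M$ correspond to the hyperplanes in the spaces $E_i^{d_i}$.
Each space has $(q^{sd_i}-1)/(q^s-1)$ hyperplanes, and
\eqref{eq:main} follows (Theorem~\ref{thm:main}).

The ingredients are classical. Hartley~\cite{Har} reduced the search
for metabelian quotients of a knot group to the search for factor
modules of the homology of a cyclic cover, and his is the closest
precedent we know for our approach. The correspondence between
submodules and elementary abelian covers is a standard tool; see, for
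example, Jones~\cite{Jo}. So is the counting of maximal submodules one
isotypic component at a time; see \cite[Lemma~8.3]{BLS}. Splittings such
as \eqref{eq:introsplit}, over fields containing enough roots of unity,
appear in \cite{Li,Sa,Hi,MS1,DS}. Our contribution is to observe that
the splitting over the prime field already contains \eqref{eq:main}.

\subsection{Betti numbers}
Set $b_1^{(q)}(G)=\dim_{\F_q}H_1(G,\F_q)$, and let
$\beta_{p,d}^{(q)}(G)$ count the normal subgroups $K$ of index $p$ for
which $b_1^{(q)}(K)-b_1^{(q)}(G)=(p-1)d$. In \cite[Theorem~7.7]{MS1},
formula \eqref{eq:main} is written as
\begin{equation}
\label{eq:betti}
\delta_M(G)=\frac{p-1}{s(q^s-1)}\sum_{d\ge1}
\beta_{p,d}^{(q)}(G)\,(q^{sd}-1).
\end{equation}
Unlike \eqref{eq:main}, this version needs a further hypothesis: it
fails for $G=M=\Z_7\rtimes\Z_3$. In Section~\ref{sec:betti}, we prove
that \eqref{eq:betti} holds for a given $G$ if and only if characters
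of order $p$ with the same kernel have the same depth, and that it
holds for all $G$ if and only if $s=p-1$. Thus we obtain
\eqref{eq:main} with no restriction, and \eqref{eq:betti} in every case
in which it is true.

\section{Homology of prime-index subgroups}
\label{sec:homology}

In this section, we recall the definition of depth, and use it to
describe the mod~$q$ homology of a normal subgroup of index $p$.

\subsection{Alexander matrix and depth}
Fix a presentation $G=\langle x_1,\dots,x_\ell\mid r_1,r_2,\dots\rangle$.
The number $m$ of relators may be infinite; in that case, $R^m$ will
mean the free $R$-module on the relators. The Fox derivatives of words
in the generators are determined by
\begin{equation}
\label{eq:fox}
\frac{\partial x_i}{\partial x_j}=\delta_{ij},\qquad
\frac{\partial (uv)}{\partial x_j}=\frac{\partial u}{\partial x_j}
+u\frac{\partial v}{\partial x_j}.
\end{equation}
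Let $J$ be the matrix $(\partial r_i/\partial x_j)$, with entries
in $\Z G$. Evaluating it at a character $\rho\colon G\to\K^*$ gives the
Alexander matrix $A^\rho$. As in \cite[\S5]{MS1}, the
\emph{characteristic variety} $V_d(G,\K)$ is the set of characters with
$\rank A^\rho\le\ell-1-d$, and the \emph{depth} of a non-trivial
character is
\begin{equation}
\label{eq:depth}
d(\rho)=\ell-1-\rank A^\rho.
\end{equation}
So $\Tors_{p,d}\setminus\Tors_{p,d+1}$ consists of the characters of
order $p$ and depth $d$. (The depth also equals
$\dim_\K H^1(G,\K_\rho)$, although we will not use this.)

\subsection{The group algebra}
Let $\mu_p\subset\K^*$ be the subgroup of order $p$. An element
$\zeta\ne1$ of $\mu_p$ lies in $\F_{q^k}$ only if $p\mid q^k-1$, so
$\F_q(\zeta)=\K$. Hence $t^p-1=(t-1)f_1\cdots f_h$, where $h=(p-1)/s$
and the $f_i\in\F_q[t]$ are distinct, monic, irreducible polynomials,
each with $s$ roots in $\mu_p\setminus\{1\}$. By the Chinese Remainder
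Theorem,
\begin{equation}
\label{eq:ring}
R:=\F_q[t]/(t^p-1)=\F_q\times E_1\times\dots\times E_h,
\qquad E_i=\F_q[t]/(f_i)\cong\K.
\end{equation}
Every $R$-module is therefore a direct sum of vector spaces over these
fields, and submodules and homomorphisms split in the same way.

\subsection{The cyclic cover}
Let $K\nor G$ have index $p$. Choose $g\in G\setminus K$, and identify
$\F_q[G/K]$ with $R$ by $gK\mapsto t$. Let $X$ be the $2$-complex of the
presentation, and $Y\to X$ the cover corresponding to $K$. The cellular
chain complex of $Y$ over $\F_q$ is
\begin{equation}
\label{eq:chain}
R^m\xrightarrow{\ J\ }R^\ell\xrightarrow{\ (x_j-1)_j\ }R,
\end{equation}
with the entries of both matrices mapped to $R$. Its first homology is
$H_1(K,\F_q)=K/[K,K]K^q$, on which $t$ acts as conjugation by $g$.

This description is standard, and goes back to Fox~\cite{Fx1}. To check
it, let $[w]\in R^\ell$ be the chain traced by the lift of a word $w$
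that starts at the base vertex of $Y$. Then $[uv]=[u]+u[v]$, so the
coordinates of $[w]$ are the Fox derivatives of $w$, by \eqref{eq:fox}.
The same rule gives $[gkg^{-1}]=t[k]$ for $k\in K$.

The characters of $G$ with kernel $K$ correspond to the elements of
$\mu_p\setminus\{1\}$, under $\rho\mapsto\rho(g)$. Let $Z_i$ be the set
of those $s$ characters for which $\rho(g)$ is a root of $f_i$.

\begin{lemma}
\label{lem:split}
The characters in $Z_i$ have a common depth $d_i$, and the splitting of
$H_1(K,\F_q)$ along \eqref{eq:ring} is
\[
H_1(K,\F_q)\cong H_1(G,\F_q)\oplus E_1^{d_1}\oplus\dots\oplus E_h^{d_h}.
\]
\end{lemma}

\begin{proof}
Split the complex \eqref{eq:chain} along \eqref{eq:ring}. The summand
over $\F_q$, where $t=1$, is the chain complex of $X$. For any
$\rho\in Z_i$, the isomorphism $E_i\to\K$, $t\mapsto\rho(g)$, turns the
summand over $E_i$ into
\[
\K^m\xrightarrow{\ A^\rho\ }\K^\ell\xrightarrow{\ (\rho(x_j)-1)_j\ }\K.
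\]
The second map is non-zero, so the first homology has dimension
$\ell-1-\rank A^\rho=d(\rho)$.
\end{proof}

\section{Counting metabelian quotients}
\label{sec:count}

We now recognize $M$ by the module structure of its Sylow $q$-subgroup,
and then count.

\subsection{The target group}
As a model for $M$ we take $\K\rtimes\mu_p$, with $\mu_p$ acting by
multiplication. The next lemma shows, in particular, that every group
$\Z_q^s\rtimes_\sigma\Z_p$ with $\sigma$ of order $p$ is isomorphic to
this one.

\begin{lemma}
\label{lem:recognize}
Let $V\nor\G$ be an elementary abelian $q$-subgroup of index $p$. Make
$V$ an $R$-module by letting $t$ act as conjugation by some
$\gamma\in\G\setminus V$. The following are equivalent:
\begin{enumerate}
\item $\G\cong M$.
\item $\G$ is non-abelian, of order $pq^s$.
\item $V\cong E_i$, for some $1\le i\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
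Clearly (1) implies (2). If (2) holds, then $t$ acts non-trivially on
$V$, so $V$ has a summand $E_i$. Both have order $q^s$, which gives (3).

If (3) holds, identify $V$ with $\K$ so that $t$ acts as multiplication
by a root $\zeta$ of $f_i$. The element $\gamma^p\in V$ is fixed by
this action, and $\zeta\ne1$, so $\gamma^p$ is the identity. Hence
$\G=V\rtimes\langle\gamma\rangle\cong\K\rtimes\langle\zeta\rangle=M$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every finitely-generated group $G$,
\[
\delta_M(G)=\frac{1}{s(q^s-1)}\sum_{\rho}\big(q^{s\,d(\rho)}-1\big),
\]
where $\rho$ ranges over the characters $G\to\K^*$ of order $p$.
Equivalently, formula \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
The only normal subgroup of index $p$ in $M$ is $\K$. So each $N\nor G$
with $G/N\cong M$ lies in exactly one normal subgroup $K$ of index $p$,
and contains $[K,K]K^q$.

Fix $K$, and put $H=H_1(K,\F_q)$. The normal subgroups $N$ of $G$
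between $[K,K]K^q$ and $K$ are the preimages of the $R$-submodules
$W\subseteq H$, and $K/N\cong H/W$. By Lemma~\ref{lem:recognize}, we have
$G/N\cong M$ if and only if $H/W\cong E_i$ for some $i$. In the
splitting of Lemma~\ref{lem:split}, this says that $W$ is the sum of a
hyperplane in $E_i^{d_i}$ and all the other summands. Since
$\abs{E_i}=q^s$ and $\abs{Z_i}=s$, the number of such $W$ is
\begin{equation}
\label{eq:perK}
\sum_{i=1}^h\frac{q^{sd_i}-1}{q^s-1}
=\frac{1}{s(q^s-1)}\sum_{\ker\rho=K}\big(q^{s\,d(\rho)}-1\big).
\end{equation}
Now sum over $K$. Grouping the characters by depth gives
\eqref{eq:main}.
\end{proof}

\begin{example}
The free group $F_n$ has $p^n-1$ characters of order $p$, all of depth
$n-1$. Hence $\delta_M(F_n)=(p^n-1)(q^{s(n-1)}-1)/\big(s(q^s-1)\big)$.
For instance, $\delta_{S_3}(F_2)=3$ and $\delta_{A_4}(F_2)=4$.
\end{example}

\section{Hall invariants and Betti numbers}
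\label{sec:betti}

In this section, which is not needed for Theorem~\ref{thm:main}, we
decide when torsion points may be traded for Betti numbers.

\subsection{The mean depth}
Taking dimensions over $\F_q$ in Lemma~\ref{lem:split} recovers a known
formula (see \cite[Theorem~4.6]{MS1} and \cite[Theorem~2.5]{DS}):
\begin{equation}
\label{eq:jump}
b_1^{(q)}(K)-b_1^{(q)}(G)=s(d_1+\dots+d_h)=\sum_{\ker\rho=K}d(\rho).
\end{equation}
Thus $\beta_{p,d}^{(q)}(G)$ counts the subgroups $K$ whose $p-1$
characters have \emph{mean} depth $d$.

\begin{theorem}
\label{thm:betti}
For every finitely-generated group $G$,
\begin{equation}
\label{eq:ineq}
\delta_M(G)\ge\frac{p-1}{s(q^s-1)}\sum_{d\ge1}
\beta_{p,d}^{(q)}(G)\,(q^{sd}-1).
\end{equation}
\begin{enumerate}
\item Equality holds if and only if any two characters $G\to\K^*$ of
order $p$ with the same kernel have the same depth. In that case,
\[
(p-1)\,\beta_{p,d}^{(q)}(G)=
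\abs{\Tors_{p,d}(G,\K)\setminus\Tors_{p,d+1}(G,\K)}.
\]
\item Equality holds for all $G$ if and only if $s=p-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $K$, and let $e$ be the mean depth of the characters with
kernel $K$. By the inequality of arithmetic and geometric means,
\[
\sum_{\ker\rho=K}\big(q^{s\,d(\rho)}-1\big)\ge(p-1)(q^{se}-1)\ge0,
\]
and the first inequality is strict unless all these depths are equal.
Multiply \eqref{eq:ineq} by $s(q^s-1)$. By \eqref{eq:perK}, the
subgroup $K$ contributes the sum above to the left side. By
\eqref{eq:jump}, it contributes $(p-1)(q^{se}-1)$ to the right side if
$e$ is an integer, and $0$ otherwise. So the first contribution exceeds
the second, unless the depths are all equal. If they are, then $e$ is
their common value, and the contributions agree. This proves
\eqref{eq:ineq} and (1).

If $s=p-1$, then $h=1$, and the condition in (1) holds by
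Lemma~\ref{lem:split}. If $s<p-1$, then $h\ge2$; take $G=M$ and $K=\K$.
Then $H_1(K,\F_q)\cong E_i$ for some $i$, so $d_i=1$ and $d_j=0$ for
$j\ne i$, and the condition fails.
\end{proof}

The condition $s=p-1$ holds for the dihedral groups and for $A_4$, so
\eqref{eq:betti} is valid for those targets.

\begin{example}
Take $p=3$ and $q=7$, so that $s=1$, and let
\[
G=M_{3,7}=\langle x,y\mid x^7,\ y^3,\ yxy^{-1}x^{-2}\rangle.
\]
The characters of order $3$ send $x$ to $1$ and $y$ to
$\zeta\in\{2,4\}\subset\F_7^*$. All entries of $A^\rho$ vanish, except
possibly one, which equals $\zeta-2$. So the two depths are $1$ and $0$,
and Theorem~\ref{thm:main} gives $\delta_M(G)=(7-1)/6=1$, as it must.
On the other hand, the only normal subgroup of index $3$ is $K=\Z_7$,
and $b_1^{(7)}(K)-b_1^{(7)}(G)=1$ is odd. Hence the right side of
\eqref{eq:betti} is $0$.
\end{example}

\begin{example}
When $s<p-1$, the Betti numbers of $G$ and of its normal subgroups of
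index $p$ do not determine $\delta_M(G)$ at all. The groups
$(E_1\oplus E_1)\rtimes\Z_p$ and $(E_1\oplus E_2)\rtimes\Z_p$ both have
abelianization $\Z_p$, and each has a single normal subgroup of index
$p$, isomorphic to $\Z_q^{2s}$. By \eqref{eq:perK}, their Hall
invariants are $q^s+1$ and $2$, respectively.
\end{example}

\begin{remark}
The discrepancy originates in \cite[Theorem~4.10]{MS1}, whose proof
assigns the same depth to all generators of a finite cyclic group of
characters. In characteristic $0$ these generators are Galois
conjugate. In characteristic $q$ they may form several Frobenius orbits
(our sets $Z_i$), with different depths, as Suciu has also noted in
\cite[\S2.2]{Su}. The count of epimorphisms in
\cite[Proposition~7.6]{MS1} does not use that step, and
\eqref{eq:main} is the formula it establishes.
\end{remark}

\end{document}
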